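\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\blam}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\ba}{\mathbf a}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\eu}{eu}

\newcounter{main}
\theoremstyle{plain}
\newtheorem{Theorem}[main]{Theorem}
\renewcommand{\themain}{\Alph{main}}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
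\newtheorem{Example}[equation]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[The aspherical locus in type $G(r,p,n)$]
  {The aspherical locus of the rational Cherednik algebras of type $G(r,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all parameters for which the symmetrizing idempotent induces a
Morita equivalence between the rational Cherednik algebra of type
$G(r,p,n)$, where $n\ge3$, and its spherical subalgebra. The set of
remaining, or \emph{aspherical}, parameters has been expected to be a
finite union of hyperplanes for every complex reflection group. We show
that this is false, and we list the groups $G(r,p,n)$ for which it has
a component of codimension two.
\end{abstract}

\maketitle

\section{Introduction}

Etingof and Ginzburg~\cite{EG} associated a family of \emph{rational
Cherednik algebras} $H$ with every complex reflection group
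$W\subset GL(V)$. If $e$ is the symmetrizing idempotent of~$W$ then the
\emph{spherical subalgebra} $eHe$ is a quantization of
$(V\oplus V^*)/W$. The parameter of $H$ is \textbf{spherical} if
$HeH=H$, so that $He$ induces a Morita equivalence between $H$ and
$eHe$, and it is \textbf{aspherical} otherwise. The aspherical
parameters are exactly those for which $eHe$ has infinite global
dimension; see~\cite{Et}.

The problem of finding the aspherical locus was taken up by
Bezrukavnikov and Etingof~\cite{BE}, who solved it for the symmetric
groups after earlier work of Gordon and Stafford~\cite{GS}. Dunkl and
Griffeth~\cite{DG} found the locus for the groups $G(r,1,n)$, and
Etingof~\cite{Et} gave a conjectural answer for the symplectic
reflection algebras of wreath products. Each of these answers is a
finite union of affine hyperplanes. It has been expected, following
Etingof, that the same is true for every complex reflection group.

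We determine the aspherical locus of $G(r,p,n)$ for all $r$ and $p$ and
all $n\ge3$, and we show that this expectation is false. To state the
result write $r=pd$. The algebra $H_{r,p,n}$ of type $G(r,p,n)$ depends
on a parameter $c\in\C$, attached to the transpositions, and on
$\ba=(a_0,\dots,a_{d-1})\in\C^d$, taken up to adding a constant to every
entry. The parameter space therefore has dimension~$d$. The precise
definitions are in Sections 2 and~3.

\begin{dfn}\label{wall}
A \textbf{wall} is a quadruple $\Pi=(\alpha,\beta,\xi,\eta)$, where
$0\le\alpha,\beta<d$ are integers, $\xi\in\frac1p\Z_{\ge0}$ and
$\eta\in\xi+\Z$, such that $\alpha\ne\beta$ if $\xi\in\Z$, and
$\alpha>\beta$ if $\xi=0$. The parameter $(c,\ba)$ \textbf{lies
on}~$\Pi$ if
$$a_\alpha-a_\beta+\xi=(\eta-\xi)c.$$
The wall is \textbf{fractional} if $\xi$ and $\eta$ are positive and are
not integers. In this case its \textbf{size} is $|\Pi|=\ce\xi\ce\eta$
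and its \textbf{width} is the integer $\omega(\Pi)=p(\xi-\fl\xi)$.
\end{dfn}

Our first main result describes the locus. In it, $\delta$ is the
Kronecker delta.

\begin{Theorem}\label{main1}
Suppose that $n\ge3$. Then $(c,\ba)$ is aspherical for $G(r,p,n)$ if and
only if at least one of the following holds.
\begin{enumerate}
\item $c=-s/h$, for some integers $1\le s<h\le n$.
\item $(c,\ba)$ lies on a wall with $\eta-\xi=B-A$ and $\xi\le A-1$,
for some positive integers $A$ and $B$ such that $AB\le n$.
\item $(c,\ba)$ lies on fractional walls
$\Pi_1=(\alpha_1,\beta_1,\xi_1,\eta_1)$ and
$\Pi_2=(\alpha_2,\beta_2,\xi_2,\eta_2)$, possibly equal, such that
$$|\Pi_1|+|\Pi_2|\le n\quad\text{and}\quad
\omega(\Pi_1)+\omega(\Pi_2)+\delta_{\beta_1\alpha_2}
+\delta_{\beta_2\alpha_1}\le p.$$
\item $n=3$ and $(c,\ba)$ lies on a wall with $0<\xi=\eta\le\frac23$.
\end{enumerate}
\end{Theorem}

When $p=1$ there are no fractional walls and Theorem~\ref{main1} is the
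theorem of Dunkl and Griffeth. Their paper is the closest earlier work
for $p>1$ as well. Clifford theory shows that their hyperplanes give an
upper bound for the locus of $G(r,p,n)$, and their results also show
that the parameters in (a) and~(b) are aspherical. We claim no novelty
for either bound. In general neither bound is sharp
(Example~\ref{bounds}), and condition~(c) need not define a
hypersurface. Our second main result says exactly when it does not.

\begin{Theorem}\label{main2}
Suppose that $n\ge3$. Set $\kappa=3$ if $n=3$, and $\kappa=2$ otherwise.
If
$$n\text{ is odd},\qquad d\ge2\qquad\text{and}\qquad
  p>\kappa\max(1,5-d),$$
then the aspherical locus of $G(r,p,n)$ has an irreducible component of
codimension two. In all other cases it is a finite union of hyperplanes.
\end{Theorem}

For example, the locus is not a union of hyperplanes for $G(12,3,5)$ or
for $G(16,4,3)$, and for $G(20,10,3)$ it has an isolated point. Thus no
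list of hyperplanes describes the aspherical locus throughout the
infinite series. We do not treat the exceptional groups, or the groups
$G(r,p,2)$, which have an extra parameter when $p$ is even.

Our strategy comes from the Morita reduction theorem of Hu and
Mathas~\cite{HM}, which extends a theorem of Dipper and
Mathas~\cite{DM}. Hu and Mathas view the Hecke algebra of type
$G(r,p,n)$ as the fixed points of an automorphism $\sigma$ of order~$p$,
and study it through a $\sigma$-stable projective module for the algebra
of type $G(r,1,n)$. They find that separating the parameters into
$(\eps,q)$-orbits splits the algebra into tensor factors which remain
coupled by one diagonal action of~$\Z_p$. We apply the same idea to the
Cherednik algebra. Here the $\sigma$-stable projective module is the sum
of the $p$ twists of $He$, and the question is whether it is a
progenerator. A simple module must be killed by all $p$ twists of~$e$ to
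prevent this, and different tensor factors can account for different
twists. This is the source of the components of codimension two.

In Section~2 we give criteria for a simple module of type $G(r,1,n)$ to
be killed by~$e$. These rest on a norm formula from~\cite{DG} and on a
Garnir relation between the characters of the standard modules.
Section~3 passes to the fixed point subalgebra. Theorems~\ref{main1}
and~\ref{main2} are proved in Sections 4 and~5, respectively.

\section{Aspherical modules for algebras of type $G(r,1,n)$}

In this section we fix our notation and study the simple modules of type
$G(r,1,n)$ which have no invariant vectors.

Let $\zeta=\exp(2\pi\sqrt{-1}/r)$. The group $W=G(r,1,n)$ is generated
by the transpositions $s_{ij}$ and by diagonal elements
$\zeta_1,\dots,\zeta_n$. It acts on the span of $y_1,\dots,y_n$ and on
the dual space, which has dual basis $x_1,\dots,x_n$. The element
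$\zeta_i$ multiplies $y_i$ by $\zeta$ and $x_i$ by~$\zeta^{-1}$. Set
$$s_{ij}^{(t)}=\zeta_i^ts_{ij}\zeta_i^{-t}\qquad\text{and}\qquad
\pi_{il}=\frac1r\sum_{t=0}^{r-1}\zeta^{-lt}\zeta_i^t.$$
Fix $c\in\C$ and complex numbers $(a_l)_{l\in\Z}$ such that
$a_{l+r}=a_l+1$. The algebra $H=H_{r,n}$ is the quotient of
$\C\langle x_1,\dots,x_n,y_1,\dots,y_n\rangle\rtimes W$ by the relations
$[x_i,x_j]=0=[y_i,y_j]$ and
\begin{align*}
[y_i,x_j]&=c\sum_{t=0}^{r-1}\zeta^{-t}s_{ij}^{(t)},
   \qquad\text{for }i\ne j,\\
[y_i,x_i]&=r\sum_{l=0}^{r-1}(a_l-a_{l-1})\pi_{il}
   -c\sum_{j\ne i}\sum_{t=0}^{r-1}s_{ij}^{(t)}.
\end{align*}
In the notation of \cite{DG,Gr}, $c_0=c$ and $d_l=l-ra_l$. By~\cite{EG},
$H\cong\C[x]\otimes\C W\otimes\C[y]$ as a vector space. Let
$e=|W|^{-1}\sum_{w\in W}w$.

A \textbf{multipartition} is a tuple
$\blam=(\lambda^{(0)},\dots,\lambda^{(r-1)})$ of partitions of total
size~$n$. We always read the superscripts modulo~$r$. A box $b=(i,j)$ of
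$\lambda^{(l)}$ has $\row(b)=i$ and $\ct(b)=j-i$, and $\leg(b)$ is the
number of boxes of $\lambda^{(l)}$ below it. Let $S(\blam)$ be the
simple $\C W$-module labelled by $\blam$, where the boxes of
$\lambda^{(l)}$ correspond to the eigenvalue $\zeta^l$ of the~$\zeta_i$.
The standard module $\Delta(\blam)=\C[x]\otimes S(\blam)$ has a simple
head $L(\blam)$, and these are the simple modules in category~$\cO$. Set
$$\eu(\blam)=\sum_{l=0}^{r-1}\sum_{b\in\lambda^{(l)}}
   \big(ra_l-l-rc\ct(b)\big).$$
Up to a constant, this is the eigenvalue of the Euler element on
$S(\blam)$. So if $L(\bmu)$ is a composition factor of the radical of
$\Delta(\blam)$ then $\eu(\bmu)-\eu(\blam)$ is a positive
integer~\cite{GGOR}.

Fix a $W$-invariant Hermitian form $(\ ,\ )$ on $S(\blam)$, linear in
the second variable. For $f\otimes v$ and $m$ of the same degree in
$\Delta(\blam)$ set $\langle f\otimes v,m\rangle=(v,\bar f(y)m)$. This
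$W$-invariant form depends polynomially on the parameters, and $m$
belongs to the radical of $\Delta(\blam)$ if and only if
$\langle\,\cdot\,,m\rangle=0$.

The \textbf{Dunkl--Opdam operators}~\cite{DO}
$$z_i=a_{-1}+\frac1r\Big(y_ix_i+c\sum_{j<i}\sum_{t=0}^{r-1}
   s_{ij}^{(t)}\Big),\qquad 1\le i\le n,$$
commute with each other, and the algebra $\Lambda$ of symmetric
polynomials in them commutes with~$W$. A character of $\Lambda$ is a
multiset $\{u_1,\dots,u_n\}$ of complex numbers. We write it as a
monomial $[u_1]\cdots[u_n]$ in commuting symbols~$[u]$. For $M\in\cO$
let $\ch M$ be the formal sum of these monomials, with coefficients the
dimensions of the generalized eigenspaces of $\Lambda$ on~$eM$. Then
$\ch$ is additive on exact sequences, and $\ch M=0$ if and only if
$eM=0$.

In this paper a \textbf{tableau} is a filling of a partition by
non-negative integers which increase weakly along rows and strictly down
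columns. We need the following results of Dunkl and Griffeth, which
build on~\cite{Gr}. We state them in our notation.

\begin{thm}[Dunkl--Griffeth~\cite{DG}]\label{DG}
Let $\blam$ be a multipartition.
\begin{enumerate}
\item For generic parameters $e\Delta(\blam)$ has a basis of
$\Lambda$-eigenvectors, indexed by the fillings $T$ of $\blam$ which are
tableaux on each component. The vector indexed by $T$ has degree
$\sum(l+rT(b))$ and eigenvalue $\prod[a_l+T(b)-c\ct(b)]$, where
$0\le l<r$ and $b\in\lambda^{(l)}$.
\item Let $v_\blam$ be a vector, independent of the parameters, which
spans the lowest degree component of $e\Delta(\blam)$. Up to a non-zero
constant,
$$\langle v_\blam,v_\blam\rangle=
\prod_{0\le l,l'<r}\ \prod_{s>(l'-l)/r}\
\prod_{\substack{b\in\lambda^{(l)}\\\row(b)>s}}N_{l,l',s}(b),$$
where $s$ runs over integers and, writing
$\varphi(m)=a_l-a_{l'}+s-mc$,
\begin{multline*}
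N_{l,l',s}(b)=\varphi(\ct b)
\prod_{\substack{b'\in\lambda^{(l')}\\\row(b')\le\row(b)-s}}
\frac{\varphi(\ct b-\ct b'-1)}{\varphi(\ct b-\ct b')}\\
\times\prod_{\substack{b'\in\lambda^{(l')}\\\row(b')<\row(b)-s}}
\frac{\varphi(\ct b-\ct b'+1)}{\varphi(\ct b-\ct b')}.
\end{multline*}
\end{enumerate}
\end{thm}

In each degree the elements of $\Lambda$ act on $e\Delta(\blam)$ by
matrices which are polynomial in the parameters. So part~(a) implies
that, for \emph{all} parameters,
\begin{equation}\label{char}
\ch\Delta(\blam)=\prod_{l=0}^{r-1}\ \sum_{T}\
\prod_{b\in\lambda^{(l)}}[a_l+T(b)-c\ct(b)],
\end{equation}
where $T$ runs over the tableaux of shape $\lambda^{(l)}$.

Dunkl and Griffeth also carry out the cancellations in part~(b). We need
the result in a different form, which involves the mixed hook lengths
familiar from instanton counting~\cite{NY}.

\begin{dfn}
A \textbf{hook} of $\blam$ is a triple $(l,k,b)$, where $k<l$ are
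integers and $b=(i,j)$ is a box of $\lambda^{(l)}$. Its \textbf{length}
is $h_k(b)=\leg(b)+\lambda^{(k)}_i-j+1$, and it \textbf{vanishes} if
$$a_l-a_k+h_k(b)c=0.$$
It is \textbf{internal} if $j\le\lambda^{(k)}_i$, and \textbf{external}
otherwise. It is \textbf{active} if $0\le l<r$ and $k\ge-r\leg(b)$.
\end{dfn}

The length of an external hook may be zero or negative. If $(l,k,b)$ is
external then $k\not\equiv l\pmod r$.

\begin{lem}\label{hook formula}
Up to a non-zero constant, $\langle v_\blam,v_\blam\rangle$ is the
product of the linear forms $a_l-a_k+h_k(b)c$ over the active hooks
of~$\blam$.
\end{lem}

\begin{proof}
Fix $l$, $l'$ and $s$, and put $\nu=\lambda^{(l')}$ and $k=l'-rs$. The
condition on $s$ says that $k<l$, and $\varphi(m)=a_l-a_k-mc$. Let
$b=(i,j)$, where $i>s$, and set $m=j-i$. The products in $N_{l,l',s}(b)$
telescope along each row of $\nu$, giving
$$N_{l,l',s}(b)=\varphi(m)
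\prod_{g=1}^{i-s}\frac{\varphi(m-\nu_g+g-1)}{\varphi(m+g-1)}
\prod_{g=1}^{i-s-1}\frac{\varphi(m+g)}{\varphi(m-\nu_g+g)}
=\frac{F_j(i)}{F_j(i-1)},$$
where $F_j(i)=\prod_{g=1}^{i-s}\varphi(j-i-\nu_g+g-1)$. If column $j$ of
$\lambda^{(l)}$ has length $\gamma$ then the product of these terms down
the column is $F_j(\gamma)$. This is the product of
$\varphi(-h_k(b))$ over the boxes $b$ in the column with $\leg(b)\ge s$.
Finally, $\leg(b)\ge s$ if and only if $k\ge-r\leg(b)$.
\end{proof}

The vanishing of $\langle v_\blam,v_\blam\rangle$ does not always force
$eL(\blam)=0$. We show next that it does when the hook responsible is
external. The first lemma is a standard highest weight argument;
compare~\cite{KTWWY}.

\begin{lem}\label{independent}
The non-zero characters $\ch L(\blam)$, for distinct $\blam$, are
linearly independent.
\end{lem}

\begin{proof}
Let $U=eHe$. Grade $H$ by $\deg x_i=1$, $\deg y_i=-1$ and $\deg W=0$.
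Since $r(z_1+\dots+z_n)$ differs from the Euler element by an element of
$\C W$, the grading on $U$ is given by the commutator with
$r(z_1+\dots+z_n)e$.

For the usual filtration, $\operatorname{gr}U=\C[x,y]^W$. This algebra is
generated by the power sums $\sum_ix_i^fy_i^g$ with $f\equiv g\pmod r$.
Lift these to homogeneous elements of~$U$, using a multiple of
$\sum_iz_i^fe$ when $f=g$. Then $U$ is spanned by products $u^+u^0u^-$,
where $u^0\in\Lambda e$ and $u^\pm$ is a monomial in the generators of
positive, respectively negative, degree.

For a character $\chi$ of $\Lambda$, let $V(\chi)$ be the $U$-module
generated by a vector $v$ subject to the relations that $\Lambda$ acts
on $v$ by $\chi$ and that the elements of negative degree kill~$v$. It is
spanned by the vectors $u^+v$, and all of its submodules are graded.
Hence $V(\chi)$ has at most one simple quotient, and the lowest degree
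component of this quotient is spanned by~$v$.

The non-zero modules $eL(\blam)$ are simple and pairwise non-isomorphic.
Each is a quotient of $V(\chi_\blam)$, where $\chi_\blam$ is an
eigenvalue of $\Lambda$ in its lowest degree. So the $\chi_\blam$ are
distinct, and $z_1+\dots+z_n$ has strictly larger real part on every
other character occurring in $eL(\blam)$ than it has on $\chi_\blam$.
Given a non-trivial linear relation, choose a $\blam$ occurring in it for
which $\operatorname{Re}\chi_\blam(z_1+\dots+z_n)$ is minimal. Then the
monomial $\chi_\blam$ occurs in only one term, which is a contradiction.
\end{proof}

\begin{prop}\label{Garnir}
Suppose that an active external hook of $\blam$ vanishes. Then
$\ch\Delta(\blam)$ is an integral linear combination of characters
$\ch\Delta(\bmu)$ for which $\eu(\bmu)-\eu(\blam)$ is a positive
integer.
\end{prop}

\begin{proof}
Let the hook be $(l,k,b)$, where $b=(i,j)$. Write $k=l'-rs$, with
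$0\le l'<r$. Then $l'\ne l$ and $0\le s\le\leg(b)$. Set
$\mu=\lambda^{(l)}$, $\nu=\lambda^{(l')}$ and $m=-h_k(b)$. Since the
hook vanishes and is external,
$$a_{l'}=a_l+s-mc\qquad\text{and}\qquad \leg(b)+m=j-1-\nu_i\ge0.$$

We work with power series in independent variables $X_{t,x}$, for
$t\ge0$ and $x\in\Z$, and substitute $X_{t,x}=[a_l+t-xc]$ at the end.
For integers $x\le f$ define
$$M_t(x,f)=\sum_{t\le t_{x+1}\le\dots\le t_f}
  X_{t_{x+1},x+1}\cdots X_{t_f,f}.$$
In particular $M_t(x,x)=1$. Set $M_t(x,f)=0$ if $x>f$. Separating the
terms with $t_{x+1}=t$ shows that
\begin{equation}\label{recursion}
M_{t+1}(x,f)=M_t(x,f)-X_{t,x+1}M_t(x+1,f).
\end{equation}
Fix a large integer $N$. For sequences $\mathbf f=(f_1,\dots,f_N)$ and
$\mathbf g=(g_1,\dots,g_{N+m})$ of integers which are at least $-N$, let
$$D(\mathbf f)=\det\big(M_0(-u,f_v)\big)_{1\le u,v\le N},\qquad
D'(\mathbf g)=\det\big(M_s(m-u,g_v)\big)_{1\le u,v\le N+m}.$$
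Now take $f_v=\mu_v-v$ and $g_v=m+\nu_v-v$. By the lattice path proof of
the Jacobi--Trudi identity~\cite{GV,Mac},
$$D(\mathbf f)=\sum_T\prod_{b'\in\mu}X_{T(b'),\ct(b')}
\quad\text{and}\quad
D'(\mathbf g)=\sum_T\prod_{b'\in\nu}X_{s+T(b'),m+\ct(b')},$$
with sums over the tableaux of shape $\mu$ and $\nu$, respectively. After
the substitution these are the factors of \eqref{char} indexed by $l$
and~$l'$.

Let $K=N+\max(0,m+s)$, and let $C(f)$ be the vector with the $K$ entries
$M_0(x,f)$, for $-N\le x<K-N$. By \eqref{recursion}, $M_s(x,f)$ is a
combination of $M_0(x,f),\dots,M_0(x+s,f)$ with coefficients independent
of~$f$. Therefore $D$ and $D'$ are alternating multilinear functions of
the vectors $C(f_v)$ and $C(g_v)$, respectively.

Let $\gamma=i+\leg(b)$ be the length of column $j$ of $\mu$. Consider the
entries
$$f_1,\dots,f_\gamma\qquad\text{and}\qquad g_i,\dots,g_{N+m}.$$
There are $N+m+\leg(b)+1$ of them. This exceeds $K$ because
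$\leg(b)\ge s$ and $\leg(b)+m\ge0$. Form the signed sum of
$D(\tilde{\mathbf f})D'(\tilde{\mathbf g})$ over all shuffles of these
entries between the two sequences. It is an alternating multilinear
function of more than $K$ vectors in a free module of rank $K$, so it is
zero.

We have $f_\gamma\ge j-\gamma$ and $g_i=j-\gamma-1$, so every non-trivial
shuffle strictly decreases the sum of the entries of $\mathbf f$. The
corresponding term is either zero or, up to sign, the product attached
to a pair of partitions $(\tilde\mu,\tilde\nu)$ with
$|\tilde\mu|<|\mu|$. Let $\bmu$ be obtained from $\blam$ by replacing
$(\mu,\nu)$ with $(\tilde\mu,\tilde\nu)$. Multiplying the relation by the
other factors of \eqref{char} expresses $\ch\Delta(\blam)$ as a signed
sum of the characters $\ch\Delta(\bmu)$.

It remains to compare the values of $\eu$. Both $|\mu|+|\nu|$ and
$\sum_{b'\in\mu}\ct(b')+\sum_{b'\in\nu}(m+\ct(b'))$ depend only on the
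multiset of all entries of $\mathbf f$ and $\mathbf g$, so a shuffle does
not change them. A box $b'$ of $\mu$ contributes $ra_l-l-rc\ct(b')$ to
$\eu(\blam)$, and a box $b'$ of $\nu$ contributes
$ra_l-k-rc(m+\ct(b'))$. Hence
$\eu(\bmu)-\eu(\blam)=(l-k)(|\mu|-|\tilde\mu|)>0$.
\end{proof}

Call $\blam$ a \textbf{column} if one of its components is $(1^n)$.

\begin{thm}\label{level one}
Let $\blam$ be a multipartition.
\begin{enumerate}
\item If $eL(\blam)=0$ then some active hook of $\blam$ vanishes.
\item Suppose that some active hook of $\blam$ vanishes, and that either
this hook is external or $\blam$ is a column. Then $eL(\blam)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
The form is $W$-invariant, so $v_\blam$ lies in the radical of
$\Delta(\blam)$ if and only if $\langle v_\blam,v_\blam\rangle=0$.
Part~(a) therefore follows from Lemma~\ref{hook formula}.

If $\lambda^{(l)}=(1^n)$, where $0\le l<r$, then $e\Delta(\blam)$ is
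$\C[x]^W$ times $(x_1\cdots x_n)^l\prod_{i<j}(x_i^r-x_j^r)$. So
$e\Delta(\blam)=\C[x]^Wv_\blam$, which proves (b) for columns. If the
hook is external then Proposition~\ref{Garnir} shows that
$\ch L(\blam)$ is a linear combination of characters $\ch L(\bmu)$ with
$\eu(\bmu)-\eu(\blam)$ a positive integer. Hence $\ch L(\blam)=0$ by
Lemma~\ref{independent}.
\end{proof}

\section{Descent to algebras of type $G(r,p,n)$}

We now follow the method of~\cite{HM} and transfer the Morita problem
for $G(r,p,n)$ to the algebra of type $G(r,1,n)$. From here on $n\ge3$,
$r=pd$, $\eps=\zeta^d$ and
$$a_{l+d}=a_l+\tfrac1p,\qquad\text{for all }l\in\Z.$$
Thus the parameters are determined by $c$ and
$\ba=(a_0,\dots,a_{d-1})$.

Let $\chi$ be the linear character of $W$ with $\chi(\zeta_i)=\eps$ and
$\chi(s_{ij})=1$. Its kernel is $W'=G(r,p,n)$. Since $a_l-a_{l-1}$
depends only on $l$ modulo~$d$, there is an automorphism $\sigma$ of $H$
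which fixes each $x_i$ and $y_i$ and sends $w\in W$ to $\chi(w)w$. Its
fixed point subalgebra
$$H'=H_{r,p,n}=\C[x]\otimes\C W'\otimes\C[y]$$
is the rational Cherednik algebra of $W'$. Every parameter for $W'$
arises in this way because, for $n\ge3$, the reflections $s_{ij}^{(t)}$
are all conjugate in~$W'$.

For $t\in\Z_p=\Z/p\Z$ let $e_t=\sigma^{-t}(e)$, which is the idempotent
of the character~$\chi^t$. The symmetrizing idempotent of $W'$ is
$e'=\sum_{t\in\Z_p}e_t$.

\begin{lem}\label{descent}
The parameter $(c,\ba)$ is aspherical for $G(r,p,n)$ if and only if
there is a multipartition $\blam$ such that $e_tL(\blam)=0$ for all
$t\in\Z_p$.
\end{lem}

\begin{proof}
We have $H=\bigoplus_{t=0}^{p-1}\zeta_1^tH'$, and conjugation by
$\zeta_1$ preserves $H'$ and~$e'$. Hence
$He'H=\bigoplus_{t=0}^{p-1}\zeta_1^tH'e'H'$. So $H'e'$ is a progenerator
for $H'$ if and only if $He'=\bigoplus_tHe_t$ is a progenerator for~$H$.
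The latter fails if and only if $e'$ lies in a primitive ideal. By
Ginzburg's theorem~\cite{Gi}, every primitive ideal of $H$ is the
annihilator of some $L(\blam)$; compare~\cite{BE}.
\end{proof}

For a hook $(l,k,b)$ define $\xi=\frac1p(\fl{l/d}-\fl{k/d})$. For
$t\in\Z_p$ let $\rho_t$ be the least non-negative residue of
$\fl{l/d}-t$ modulo~$p$. The hook is \textbf{active at $t$} if
\begin{equation}\label{active}
\xi\le\leg(b)+\frac{\rho_t}p.
\end{equation}

\begin{prop}\label{criterion}\leavevmode
\begin{enumerate}
\item If $(c,\ba)$ is aspherical for $G(r,p,n)$ then there is a
multipartition $\blam$ which has, for every $t\in\Z_p$, a vanishing hook
that is active at~$t$.
\item Suppose that $\blam$ has such a hook for every $t\in\Z_p$, and that
either all of these hooks are external or $\blam$ is a column. Then
$(c,\ba)$ is aspherical for $G(r,p,n)$.
\end{enumerate}
\end{prop}

\begin{proof}
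Let $\blam[t]$ be the multipartition whose $l$th component is
$\lambda^{(l+td)}$. Twisting by $\sigma^{-t}$ sends $L(\blam)$ to
$L(\blam[t])$, so $e_tL(\blam)=0$ if and only if $eL(\blam[t])=0$.

Adding a multiple of $r$ to both $l$ and $k$ affects none of the
properties in the statement, so we may assume that $td\le l<td+r$. Then
$\rho_t=\fl{l/d}-t$. The hook $(l,k,b)$ of $\blam$ corresponds to the
hook $(l-td,k-td,b)$ of $\blam[t]$, which has the same linear form and
is external exactly when $(l,k,b)$ is. This second hook is active if and
only if $\fl{k/d}\ge t-p\leg(b)$, and this is \eqref{active}. Now apply
Theorem~\ref{level one} and Lemma~\ref{descent}.
\end{proof}

\section{The aspherical locus}

In this section we prove Theorem~\ref{main1}. By
Proposition~\ref{criterion} the task is to cover $\Z_p$ with vanishing
hooks, using only $n$ boxes.

A \textbf{lift} of a wall $\Pi=(\alpha,\beta,\xi,\eta)$ is a pair of
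integers $(l,k)$ such that $l\equiv\alpha$ and $k\equiv\beta$
modulo~$d$, and $\fl{l/d}-\fl{k/d}=p\xi$. The lifts of $\Pi$ form a
single orbit under translation by $d\Z$, and they satisfy $k<l$ and
$k\not\equiv l\pmod r$. Conversely, a hook $(l,k,b)$ with
$k\not\equiv l\pmod r$ determines a unique wall which has $(l,k)$ as a
lift and has $\eta-\xi=-h_k(b)$. The hook vanishes if and only if
$(c,\ba)$ lies on this wall.

For a lift $(l,k)$ of a fractional wall $\Pi$ define the cyclic interval
$$J(l,k)=\{\fl{l/d},\ \fl{l/d}-1,\ \dots,\ \fl{l/d}-\omega(\Pi)+1\}
\subset\Z_p.$$
By \eqref{active}, a hook $(l,k,b)$ with $\leg(b)=\fl\xi$ is active at
$t$ if and only if $t\notin J(l,k)$.

\begin{lem}\label{placing}
Let $\Pi_1$ and $\Pi_2$ be fractional walls. They have lifts $(l_1,k_1)$
and $(l_2,k_2)$ such that $J(l_1,k_1)\cap J(l_2,k_2)=\emptyset$,
$k_1\not\equiv l_2\pmod r$ and $k_2\not\equiv l_1\pmod r$ if and only if
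$$\omega(\Pi_1)+\omega(\Pi_2)+\delta_{\beta_1\alpha_2}
+\delta_{\beta_2\alpha_1}\le p.$$
\end{lem}

\begin{proof}
Let $g_1$ and $g_2$ be the least non-negative residues modulo $p$ of
$\fl{k_1/d}-\fl{l_2/d}$ and $\fl{k_2/d}-\fl{l_1/d}$. The two intervals
are disjoint if and only if
$g_1+g_2+\omega(\Pi_1)+\omega(\Pi_2)=p$, in which case $g_1$ and $g_2$
are the lengths of the gaps between them. Every non-negative solution
$(g_1,g_2)$ of this equation is realized by translating one of the
lifts. Finally, $k_1\equiv l_2\pmod r$ if and only if $g_1=0$ and
$\beta_1=\alpha_2$, and similarly for $k_2$ and~$l_1$.
\end{proof}

\begin{lem}\label{doubling}
Suppose that $d\ge2$ and that $\Pi$ is a fractional wall with
$2|\Pi|\le n$ and $2\omega(\Pi)\le p$. Then every parameter on $\Pi$
satisfies condition \textup{(c)} of Theorem~\ref{main1}.
\end{lem}

\begin{proof}
If $\alpha\ne\beta$ take $\Pi_1=\Pi_2=\Pi$. If $\alpha=\beta$ take
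$\Pi_1=\Pi$ and $\Pi_2=(\alpha',\alpha',\xi,\eta)$, for any
$\alpha'\ne\alpha$. These two walls have the same equation.
\end{proof}

\begin{prop}\label{sufficient}
Each of the conditions \textup{(a)--(d)} of Theorem~\ref{main1} implies
that $(c,\ba)$ is aspherical.
\end{prop}

\begin{proof}
We apply Proposition~\ref{criterion}(b). For (a), let
$\lambda^{(0)}=(1^n)$ and let $b$ be the box with $\leg(b)=h-1$. The hook
$(0,-rs,b)$ has linear form $s+hc$, and it is active at every~$t$.

For the other conditions we use the following construction. Suppose that
$(c,\ba)$ lies on walls $\Pi_u$ with lifts $(l_u,k_u)$. Suppose that,
modulo~$r$, the $l_u$ are distinct from each other and from all of
the~$k_v$. Let $A_u$ and $B_u$ be positive integers with
$B_u-A_u=\eta_u-\xi_u$ and $\sum_uA_uB_u\le n$. Let $\lambda^{(l_u)}$ be
the rectangle with $A_u$ rows and $B_u$ columns, let the other components
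be empty, and then add any unused boxes to the first row of
$\lambda^{(l_1)}$. For $b_u=(1,B_u)$, the hook $(l_u,k_u,b_u)$ is
external and has length $A_u-B_u$, so it vanishes. Moreover,
$\leg(b_u)=A_u-1$.

For (b) use one wall. The hook is active at every $t$ since
$\xi\le A-1$.

For (c) use the lifts given by Lemma~\ref{placing}, with
$A_u=\ce{\xi_u}$ and $B_u=\ce{\eta_u}$. The intervals $J(l_u,k_u)$ are
disjoint, so $l_1\not\equiv l_2\pmod r$ and at least one of the two
hooks is active at each~$t$.

For (d) let $\omega$ be the width of the wall, so that
$3(p-\omega)\ge p$. We have $\alpha\ne\beta$, because $(c,\ba)$ lies on
the wall and $\xi=\eta>0$. Use the lifts with $\fl{l/d}$ equal to $0$,
$p-\omega$ and $2(p-\omega)$, omitting any repetition modulo~$p$, and
take $A_u=B_u=1$. The complements of the intervals $J(l_u,k_u)$ are
consecutive intervals of length $p-\omega$, so they cover~$\Z_p$.
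\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main1}]
By Proposition~\ref{sufficient} it remains to prove necessity. Suppose
that $(c,\ba)$ is aspherical and satisfies neither (a) nor~(b). Let
$\blam$ be as in Proposition~\ref{criterion}(a). Call a hook of $\blam$
\emph{relevant} if it vanishes and is active at some~$t$.

Let $(l,k,b)$ be a relevant hook, where $b=(i,j)$, and put $h=h_k(b)$.
By \eqref{active}, $\xi<\leg(b)+1$. Suppose that the hook is internal.
Then $h\ge\leg(b)+1>\xi$. If $k\equiv l\pmod r$ then $\xi$ is a positive
integer, $h\le n$ and $\xi+hc=0$, so (a) holds. Otherwise
$h+1\le|\lambda^{(l)}|+|\lambda^{(k)}|\le n$, so (b) holds with $A=h+1$
and $B=1$. Both are excluded, so the hook is external.

Let $\Pi$ be the wall of this hook, and set $A=\leg(b)+1$ and
$B=j-\lambda^{(k)}_i\ge1$. Then $\eta-\xi=B-A$. The partition
$\lambda^{(l)}$ contains a rectangle with $i+A-1$ rows and $j$ columns,
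so
\begin{equation}\label{boxes}
|\lambda^{(l)}|\ge(i+A-1)\big(B+\lambda^{(k)}_i\big).
\end{equation}
In particular $AB\le n$. As (b) fails, $A-1<\xi<A$. Hence $\Pi$ is
fractional, $|\Pi|=AB$, and the hook is active exactly on the complement
of $J(l,k)$. Since (b) also fails for the pair $(A+1,B+1)$,
\begin{equation}\label{bound}
n<(A+1)(B+1)\le2|\Pi|+2.
\end{equation}
Note also that $|\lambda^{(l)}|\ge|\Pi|$ by \eqref{boxes}, and that this
inequality is strict if $\lambda^{(k)}$ is not empty.

Choose a minimal family of relevant hooks $(l_u,k_u,b_u)$, with walls
$\Pi_u$, such that the intervals $J(l_u,k_u)$ have empty intersection.
There are at least two hooks in the family. The $l_u$ are distinct
modulo~$r$, because two intervals with the same upper end are nested.
Therefore $\sum_u|\Pi_u|\le n$. Let $w$ be the smallest of the
sizes~$|\Pi_u|$. By \eqref{bound}, $n\le2w+1$.

Suppose that there are at least three hooks. Then $3w\le n\le2w+1$, so
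$n=3$ and there are exactly three walls, each of size~$1$. The
complements of the three intervals cover $\Z_p$, so one of the walls has
width at most $2p/3$. Thus (d) holds.

Suppose now that there are two hooks. Their intervals are disjoint, so
$\omega(\Pi_1)+\omega(\Pi_2)\le p$. If $d\ge2$ and $|\Pi_1|=|\Pi_2|$ then
(c) holds, by Lemma~\ref{doubling} applied to the wall of smaller width.
If $k_1\not\equiv l_2$ and $k_2\not\equiv l_1$ modulo~$r$ then (c) holds
by Lemma~\ref{placing}. So we may assume that $k_1\equiv l_2\pmod r$.
Then $|\lambda^{(l_1)}|>|\Pi_1|$, and $n\le2w+1$ forces
$$|\Pi_1|=|\Pi_2|=w,\qquad n=2w+1,\qquad
|\lambda^{(l_1)}|=w+1,\qquad|\lambda^{(l_2)}|=w.$$
The case $d\ge2$ has just been dealt with, so let $d=1$. We show that
this cannot happen. The two walls have equations $\xi_u=(B_u-A_u)c$, so
the integers $B_u-A_u$ are non-zero and have the same sign. By
\eqref{bound}, $A_uB_u<A_u+B_u$, so $A_u=1$ or $B_u=1$. Hence
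$(A_1,B_1)=(A_2,B_2)$ and $w\ge2$. Write $(A,B)$ for this pair. Then
$\lambda^{(k_1)}=\lambda^{(l_2)}$ is the rectangle with $A$ rows and $B$
columns. In \eqref{boxes} for the first hook, either $i\le A$ and
$\lambda^{(k_1)}_i=B$, or $i>A$. In both cases
$|\lambda^{(l_1)}|\ge2w>w+1$, which is a contradiction.
\end{proof}

The Weyl group of type $D_n$ is $G(2,2,n)$. For this group $d=1$ and
$p=2$, so conditions (c) and~(d) never hold.

\begin{cor}\label{type D}
The aspherical values of $c$ for the Weyl group of type $D_n$, where
$n\ge3$, are the numbers $-s/h$ with $1\le s<h\le n$, together with the
numbers
$$\frac{k}{2(B-A)},$$
where $A\ne B$ are positive integers, $AB\le n$, and $k$ is odd with
$1\le k\le2A-3$. In particular, there is a positive aspherical value if
and only if $n\ge6$.
\end{cor}

\begin{Example}\label{bounds}
Let $c=\frac12$, $r=2$ and $a_1-a_0=\frac12$. This parameter is
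aspherical for $G(2,1,4)$, by condition~(b) for the wall $(1,0,0,1)$,
but it is spherical for $G(2,2,4)$ by Corollary~\ref{type D}. On the
other hand, for $G(4,4,4)$ the value $c=\frac14$ satisfies neither (a)
nor~(b), and it satisfies (c) with $\Pi_1=\Pi_2=(0,0,\frac14,\frac54)$.
So the two bounds mentioned in the introduction are both strict in
general.
\end{Example}

\section{Components of codimension two}

Finally, we decide when the locus in Theorem~\ref{main1} is a union of
hyperplanes. Only finitely many walls appear in that theorem, so the
locus is a finite union of affine subspaces of codimension one or two.
Those of codimension two all come from condition~(c). Call a hyperplane
\emph{aspherical} if it is contained in the locus. Every aspherical
hyperplane is one of the subspaces listed in Theorem~\ref{main1}.

\begin{prop}\label{necessary}
Suppose that some aspherical parameter lies on no aspherical hyperplane.
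Then $n$ is odd, $d\ge2$ and $p>\kappa\max(1,5-d)$.
\end{prop}

\begin{proof}
If $d=1$ then every point is a hyperplane, so $d\ge2$. The parameter
satisfies (c), but not (a), (b) or~(d). Let $w_u=|\Pi_u|$ and
$\omega_u=\omega(\Pi_u)$, and number the walls so that $w_1\le w_2$.
Since (b) fails, $n\le2w_1+1$, as in \eqref{bound}. Since $2w_1\le n$,
Lemma~\ref{doubling} shows that $\omega_1>p/2$. Hence $\omega_2<p/2$, and
the same lemma shows that $2w_2>n$. Therefore
$$w_2=w_1+1\qquad\text{and}\qquad n=2w_1+1.$$
If $n=3$ then $w_1=1$, so $\omega_1>2p/3$ because (d) fails. In all
cases, $\omega_1>(1-1/\kappa)p$.

Let $\xi=\xi_1-\xi_2$ and $\eta=\eta_1-\eta_2$. These are not integers,
as $\omega_1\ne\omega_2$. If both were positive then $w_1\ge w_2$. If
both were negative then, as $\omega_2<\omega_1$, we would have
$\ce{\xi_2}>\ce{\xi_1}$ and $\ce{\eta_2}>\ce{\eta_1}$, giving
$w_2\ge w_1+3$. So $\xi$ and $\eta$ have opposite signs. Moreover,
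$|\xi-\eta|\le(w_1-1)+(w_2-1)<n$.

Suppose that $\alpha_1=\alpha_2$ or $\beta_1=\beta_2$. Subtracting the
equations of $\Pi_1$ and $\Pi_2$, in the appropriate order, shows that
the parameter lies on a wall whose last two entries are
$(|\xi|,-|\eta|)$. Then (b) holds with $A=|\xi-\eta|+1$ and $B=1$, which
is a contradiction. The same argument applies if $\alpha_u=\beta_u$ for
some~$u$, since the equation of $\Pi_u$ is then independent of
$\alpha_u$.

Consequently, there are exactly $4-\phi$ distinct indices among
$\alpha_1,\beta_1,\alpha_2,\beta_2$, where
$\phi=\delta_{\beta_1\alpha_2}+\delta_{\beta_2\alpha_1}$. So
$\phi\ge\max(0,4-d)$, and
$$p\ge\omega_1+\omega_2+\phi>(1-1/\kappa)p+\max(1,5-d).\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main2}]
The second assertion follows from Proposition~\ref{necessary}. For the
first, write $n=2w+1$ and set $\phi=\max(0,4-d)$ and $\omega=p-1-\phi$.
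The hypothesis on $p$ says that $\omega>(1-1/\kappa)p$. Define
$$\Pi_1=\Big(0,\,1,\,w-1+\frac\omega p,\,\frac\omega p\Big)
\qquad\text{and}\qquad
\Pi_2=\Big(\alpha_2,\,\beta_2,\,\frac1p,\,w+\frac1p\Big),$$
where $(\alpha_2,\beta_2)$ is $(2,3)$ if $d\ge4$, is $(1,2)$ if $d=3$,
and is $(1,0)$ if $d=2$. These fractional walls have sizes $w$ and $w+1$
and widths $\omega$ and~$1$, so they satisfy the inequalities in~(c).
They are the zero sets of
$$F_1=a_0-a_1+\xi_1+(w-1)c\qquad\text{and}\qquad
F_2=a_{\alpha_2}-a_{\beta_2}+\xi_2-wc.$$
Hence $Y=\{F_1=F_2=0\}$ is an aspherical subspace of codimension two. It
suffices to show that no aspherical hyperplane contains~$Y$.

Let $\Pi=(\alpha,\beta,\xi,\eta)$ be a wall on which all of $Y$ lies.
Then
$$a_\alpha-a_\beta+\xi-(\eta-\xi)c=m_1F_1+m_2F_2,$$
for some $m_1,m_2\in\C$ which are not both zero. Comparing the
coefficients of the~$a_i$, and also that of $c$ when $d=2$, shows that
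$m_1$ and $m_2$ are integers with $|m_1-m_2|\le1$ or $m_1m_2=0$. In
particular they do not have opposite signs. Since
$\xi=m_1\xi_1+m_2\xi_2\ge0$, both are non-negative. Also,
$\eta=m_1\eta_1+m_2\eta_2$. If $m_1m_2=0$ then the coefficients of the
$a_i$ show that $\Pi$ is $\Pi_1$ or $\Pi_2$. Otherwise $\xi>w-1$ and
$\eta>w$.

We now go through the conditions of Theorem~\ref{main1}.

If $d\ge3$ then $c$ is not constant on $Y$, and if $d=2$ then
$c=w-2/p>0$ on~$Y$. So no hyperplane from (a) contains~$Y$.

Condition (b) requires $A\ge\xi+1$ and $B\ge\eta+1$. For each of the
walls above this forces $AB\ge2w+2>n$.

Condition (d) requires $w=1$ and $\eta\le\frac23$. This could hold only
for $\Pi_1$, but when $n=3$ we have $\eta_1=\omega/p>\frac23$.

Lastly, a hyperplane from (c) is given by two fractional walls which
define the same hyperplane, and one of them has size at most~$w$. Every
fractional wall containing $Y$, other than $\Pi_1$, has size at least
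$w+1$. Since $\alpha_1\ne\beta_1$, no other wall defines the same
hyperplane as~$\Pi_1$. So both walls are $\Pi_1$, which is impossible
because $2\omega>p$.

Therefore $Y$ is an irreducible component of the aspherical locus.
\end{proof}

\begin{Example}
For $G(12,3,5)$ we have $d=4$, and the proof gives the component
$$a_0-a_1+\tfrac53+c=0,\qquad a_2-a_3+\tfrac13-2c=0.$$
Up to conventions, the parameters of the corresponding Hecke algebra are
$q=\exp(2\pi\sqrt{-1}\,c)$ and $Q_\alpha=\exp(2\pi\sqrt{-1}\,a_\alpha)$.
At a very general point of this component they form two
$(\eps,q)$-orbits in the sense of~\cite{HM}, namely $\{Q_0,Q_1\}$ and
$\{Q_2,Q_3\}$. In the first orbit a column of two boxes accounts for one
of the three idempotents~$e_t$. In the second a row of three boxes
accounts for the other two. Either orbit on its own would need six
boxes.
\end{Example}

\begin{Example}
For $G(20,10,3)$ the parameter space is a plane, and
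$$c=\tfrac45,\qquad a_1-a_0=\tfrac7{10}$$
is an isolated point of the aspherical locus. At this point
$e'L(\blam)=0$ for the multipartition with $\lambda^{(14)}=(1)$ and
$\lambda^{(19)}=(2)$. The hook $(14,1,(1,1))$ vanishes and is active at
$t=8,9,0$. The hook $(19,16,(1,2))$ vanishes and is active at every
$t\ne9$.
\end{Example}

\end{document}
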